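\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Density of functions smooth up to the boundary]{On density of functions smooth up to the boundary in fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the restrictions of $C_c^\infty(\R^d)$ functions are dense in $W^{s,p}(\Omega)$ for every open set $\Omega\subset\R^d$ if and only if $(1-s)p\geq d-1$. For all other exponents density fails in some Jordan domain. It still holds whenever a Dini integral of the volume density of $\Omega$ diverges at quasi every boundary point, and this integral condition is sharp. As an application we identify the closure of $C_c^\infty(\Omega)$ with the kernel of the trace on all these sets. We also determine when smooth functions are dense for every bounded measurable weight.
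\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask whether every function in the fractional Sobolev space $W^{s,p}(\Omega)$ can be approximated by functions that are smooth up to the boundary of $\Omega$. The answer is known to be positive for bounded sets with continuous boundary \cite[Theorem 1.4.2.1]{Gr}. It is also positive under the measure density condition
\begin{equation}\label{eq:md}
|\Omega\cap B(x,r)|\geq cr^d,\qquad x\in\Omega,\ 0<r\leq1,
\end{equation}
since functions can then be extended to $\R^d$ \cite{JW,Zh}. The extension method goes no further, because every extension domain satisfies \eqref{eq:md}, see \cite{Zh}. On the other hand, the slit disc, which is the usual counterexample for $W^{1,p}$, is of no use here, as the fractional norm does not see null sets. In this paper we find all exponents for which the answer is positive for \emph{every} open set. For the remaining exponents we find the optimal replacement for \eqref{eq:md}.

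Throughout, $\Omega\subset\R^d$ is open and nonempty, $0<s<1$, $1\leq p<\infty$, and functions are real-valued. The space $W^{s,p}(\Omega)$ consists of the functions for which the norm $\|f\|_{W^{s,p}(\Omega)}=\|f\|_{L^p(\Omega)}+[f]_{W^{s,p}(\Omega)}$ is finite, where
\[
[f]_{W^{s,p}(\Omega)}^p=\int_\Omega\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{d+sp}}\,dy\,dx .
\]

\begin{defn}
We write $W_*^{s,p}(\Omega)$ for the closure of $\{g|_\Omega: g\in C_c^\infty(\R^d)\}$ in $W^{s,p}(\Omega)$, and $W_0^{s,p}(\Omega)$ for the closure of $C_c^\infty(\Omega)$.
\end{defn}

When $(1-s)p<d-1$, which forces $d\geq2$, we put
\begin{equation}\label{eq:tau}
\tau=\frac1p-\frac{1-s}{d-1}\in(0,1).
\end{equation}
Our main result follows. The terms ``quasi every'' and ``Jordan domain'' are explained in Section~\ref{sec:geom}.

\begin{thm}\label{main}
Let $d\geq1$, $0<s<1$ and $1\leq p<\infty$.

\noindent
(I) If $(1-s)p\geq d-1$, then $W_*^{s,p}(\Omega)=W^{s,p}(\Omega)$ for every open set $\Omega\subset\R^d$.

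\noindent
(II) If $(1-s)p<d-1$, then $W_*^{s,p}(\Omega)=W^{s,p}(\Omega)$ for every open set $\Omega\subset\R^d$ such that
\begin{equation}\label{eq:dini}
\int_0^1\left(\frac{|\Omega\cap B(z,r)|}{r^d}\right)^{\tau}\frac{dr}{r}=\infty
\end{equation}
at quasi every point $z\in\partial\Omega$.

\noindent
(III) If $(1-s)p<d-1$, then there is a Jordan domain $G\subset\R^d$ such that $W_*^{s,p}(G)\neq W^{s,p}(G)$. In fact, $C(\overline G)\cap W^{s,p}(G)$ is not dense in $W^{s,p}(G)$.
\end{thm}

The class considered here lies between two others which have been studied before. The larger class $C^\infty(\Omega)\cap W^{s,p}(\Omega)$ is always dense \cite[Theorem 3.25]{Mc}, \cite{DK1}, but this carries no information about the boundary. The smaller class $C_c^\infty(\Omega)$ is the subject of the paper \cite{DK2} by Dyda and Kijaczko, which was our starting point. They proved that for bounded $\Omega$ it is dense if $sp$ is less than the lower Assouad codimension of $\partial\Omega$, and that it is not dense if $\Omega$ is plump and $sp$ exceeds the upper Assouad codimension. Both kinds of sets satisfy the hypothesis of (II), see Example~\ref{ex:dens}.

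Theorem~\ref{main} differs in both directions from what is known for $W^{1,p}$. Case (I) has no local counterpart, because of slit domains. Case (III) contrasts with the theorem of Lewis \cite{Le}, by which $C^\infty(\R^2)$ is dense in $W^{1,p}(G)$ for every planar Jordan domain $G$ and $1<p<\infty$.

For $p=2$ the theorem has a probabilistic meaning. The form $[f]^2_{W^{s,2}(\Omega)}$ with domain $W^{s,2}(\Omega)$ is the Dirichlet form of the reflected $2s$-stable process of Bogdan, Burdzy and Chen \cite{BBC}. To construct this process on $\overline\Omega$, rather than on an abstract compactification, one uses the regularity of the form on $\overline\Omega$. That was obtained under \eqref{eq:md} in \cite{BBC}; see \cite{CC} for Ahlfors regular subsets of metric spaces. By Theorem~\ref{main}, the form is regular on $\overline\Omega$ for all open $\Omega\subset\R^d$ exactly when $d=1$, or $d=2$ and $s\leq1/2$.

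We do not claim that \eqref{eq:dini} is necessary for an individual set. However, the next theorem shows that it gives the exact answer in terms of lower bounds for the volume. It is proved in Section~\ref{sec:neg}.

\begin{thm}\label{sharp}
Let $(1-s)p<d-1$ and let $\omega\colon(0,1]\to(0,\infty)$ be nondecreasing. The following statements are equivalent.

\noindent
(a) $W_*^{s,p}(\Omega)=W^{s,p}(\Omega)$ for every open set $\Omega\subset\R^d$ which, for some $c>0$, satisfies
\begin{equation}\label{eq:omega}
|\Omega\cap B(x,r)|\geq c\,\omega(r)r^d,\qquad x\in\overline\Omega,\ 0<r\leq1 .
\end{equation}
(b) $\int_0^1\omega(r)^\tau\,\frac{dr}r=\infty$.
\end{thm}

Density allows us to assign boundary values to all functions in $W^{s,p}(\Omega)$, and thus to describe $W_0^{s,p}(\Omega)$. The proof is in Section~\ref{sec:W0}.

\begin{thm}\label{W0}
Suppose that the assumptions of case (I) or case (II) of Theorem~\ref{main} hold. For $f\in W^{s,p}(\Omega)$ choose $g_n\in C_c^\infty(\R^d)$ with $\|f-g_n\|_{W^{s,p}(\Omega)}\leq4^{-n}$. Then $\Tr f=\lim_n g_n$ exists quasi everywhere on $\partial\Omega$ and, up to a set of capacity zero, does not depend on the choice of $g_n$. Moreover,
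\[
W_0^{s,p}(\Omega)=\{f\in W^{s,p}(\Omega):\Tr f=0\text{ quasi everywhere on }\partial\Omega\}.
\]
\end{thm}

In \cite{DK2} the space $W_0^{s,p}(\Omega)$ was described in a different way, for sets which admit a fractional Hardy inequality. Kernels of traces in spaces defined by restriction from $\R^d$ are treated in \cite{HCH}. Once density is known, Theorem~\ref{W0} follows by the classical argument of Deny, Havin and Bagby \cite[Chapter 9]{AH}, which Warma \cite{Wa} used inside the closure of the continuous functions. The new point is that it applies to the whole space.

Finally, our method needs no regularity of the underlying measure. For a measurable $w\geq0$, let $W^{s,p}(\R^d,w)$ be defined like $W^{s,p}(\R^d)$, with $dx$ and $dy$ replaced by $w(x)\,dx$ and $w(y)\,dy$. Density of smooth functions in such spaces was proved in \cite{DK1} for weights which are continuous or locally comparable to a constant, under an integrability condition. In the Appendix we prove the following.

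\begin{thm}\label{weights}
If $(1-s)p\geq d-1$, then $C_c^\infty(\R^d)$ is dense in $W^{s,p}(\R^d,w)$ for every bounded measurable $w\geq0$. If $(1-s)p<d-1$, then there is a measurable $w\colon\R^d\to(0,1]$ for which continuous functions are not dense in $W^{s,p}(\R^d,w)$.
\end{thm}

Let us indicate the earlier ideas that we use. We approximate a function by gluing together its medians. For doubling measures, medians were used for this purpose in \cite{HKT}. Lebesgue measure restricted to $\Omega$ is in general not doubling, so we take medians with respect to a kernel with a long tail, and we adapt the cut-off functions to the measure. The latter step is a variant of the ``small boundaries'' device of non-doubling harmonic analysis \cite{DM}. The counterexamples are related to Zhikov's example for weighted Sobolev spaces \cite{Zk} and to the fractal contact sets of Balci, Diening and Surnachev \cite{BDS}; see \cite{Ba} for nonlocal double phase energies. In those works the gap is produced by the coefficients. Here it comes from the shape of the set: if $(1-s)p<d-1$, then it costs much more energy to vary along a thin tube than to take different values on two such tubes.

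\section{Geometrical definitions}\label{sec:geom}

Balls are open, $r_B$ is the radius of a ball $B$, and $tB$ is the concentric ball of radius $tr_B$. We let $\mu$ be Lebesgue measure restricted to $\Omega$, and we put
\[
\sigma=d+sp,\qquad V(x,r)=\mu(B(x,r)),\qquad
\Gamma f(x)=\int\frac{|f(x)-f(y)|^p}{|x-y|^{\sigma}}\,d\mu(y).
\]
We abbreviate the norm and the seminorm of $W^{s,p}(\Omega)$ to $\|f\|$ and $[f]$, so that $[f]^p=\int\Gamma f\,d\mu$. When $(1-s)p<d-1$, we also use the exponent
\begin{equation}\label{eq:beta}
\beta=\frac{(1-s)p}{d-1}\in(0,1),\qquad\text{so that}\quad p\tau=1-\beta,\quad \sigma-p-1=(d-1)(1-\beta).
\end{equation}
Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $d$, $s$, $p$. We write $a\approx b$ if $ca\leq b\leq Ca$.

The following notion is a version of the relative capacity of \cite{Wa}.

\begin{defn}
The \emph{capacity} $\capa(E)$ of a set $E\subset\R^d$ is the infimum of $\|\eta\|$ over all $\eta\in W^{s,p}(\Omega)$ such that $\eta\geq1$ a.e.\ on $\Omega\cap O$ for some open $O\supset E$. A property holds \emph{quasi everywhere} if it holds outside a set of capacity zero.
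\end{defn}

By truncation we may require that $0\leq\eta\leq1$. The triangle inequality shows that $\capa$ is countably subadditive. If $sp<d$, then sets of zero $(d-sp)$-dimensional Hausdorff measure have capacity zero. Indeed, if $\eta$ is the supremum of standard cut-off functions for balls of radii $r_j\leq1$, then $\|\eta\|^p\leq C\sum_j r_j^{d-sp}$.

\begin{defn}
A \emph{Jordan domain} in $\R^d$ is the image of a ball under a homeomorphism of $\R^d$ onto itself.
\end{defn}

For $d=2$ this is the usual notion. We will need one fact from plane topology \cite[Chapter 13]{Mo}:
\begin{equation}\label{eq:tame}
\parbox{0.85\textwidth}{every compact, totally disconnected subset of $\R^2$ is carried into the line $\R\times\{0\}$ by some homeomorphism of $\R^2$ onto itself.}
\end{equation}

\section{Lemmas}\label{sec:lemmas}

We start with standard reductions. Fix $\zeta\in C_c^\infty(B(0,2))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B(0,1)$. Let $\zeta_j=\zeta(\cdot/j)$ and $T_j(t)=\sgn(t)\min\{(|t|-1/j)_+,\,j\}$.

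\begin{lem}\label{elem}
(a) Compactly supported Lipschitz functions on $\R^d$ belong to $W_*^{s,p}(\Omega)$.

\noindent
(b) If $f\in W^{s,p}(\Omega)$, then $\zeta_jT_j(f)\to f$ in $W^{s,p}(\Omega)$.

\noindent
(c) If $f\in W^{s,p}(\Omega)$ is bounded, $0\leq\eta_j\leq1$ and $\|\eta_j\|\to0$, then $\|\eta_jf\|\to0$.
\end{lem}

\begin{proof}
In (a), the mollifications converge uniformly, have a common Lipschitz constant and are supported in a fixed ball, so dominated convergence applies. For the other parts we use the product estimate
\[
[\eta f]^p\leq C\int|\eta|^p\,\Gamma f\,d\mu+C\int|f|^p\,\Gamma\eta\,d\mu .
\]
It gives (c), since $\eta_j\to0$ in measure. It also gives $\|(1-\zeta_j)T_j(f)\|\to0$, since $\Gamma\zeta_j\leq Cj^{-sp}$. Finally, the functions $t-T_j(t)$ are $1$-Lipschitz, vanish at $0$ and tend to $0$ pointwise. Hence $\|f-T_j(f)\|\to0$ by dominated convergence.
\end{proof}

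In the rest of this section $f\in W^{s,p}(\Omega)$ is a fixed bounded Borel function which vanishes outside a compact set $X\subset\overline\Omega$. We put $X'=\{x:\dist(x,X)\leq3\}$ and
\[
a_k(x)=2^{k\sigma}V(x,2^{-k}),\qquad k\in\Z .
\]
For a ball $B=B(z,r)$, let $c_B$ be a median of $f$ with respect to the finite measure
\[
d\mu_B(y)=(r+|y-z|)^{-\sigma}d\mu(y).
\]
This means that each of the sets $\{f\geq c_B\}$ and $\{f\leq c_B\}$ carries at least half of the mass of $\mu_B$. The next lemma replaces the doubling property.

\begin{lem}\label{median}
There are measurable functions $D_k\colon\Omega\to[0,2\sup|f|]$, $k\in\Z$, nonincreasing in $k$, with the following properties.

\noindent
(a) If $r_B=2^{-k}$ and $x\in\Omega\cap3B$, then $|f(x)-c_B|\leq CD_k(x)$.

\noindent
(b) $\sum_{k\in\Z}a_kD_k^p\leq C\,\Gamma f$ on $\Omega$.

\noindent
In particular $D_k\to0$ a.e.\ as $k\to\infty$, and the numbers $b_k=\int a_kD_k^p\,d\mu$ are summable.
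\end{lem}

\begin{proof}
Fix $x\in\Omega$ and write $a_j=a_j(x)$. Let $g(y)=|f(x)-f(y)|^{p/2}$, and let $g_j$ be the $\mu$-average of $g$ over $B(x,2^{-j})$. As $0<a_j\leq C2^{jsp}$, the sums $A_k=\sum_{j\leq k}a_j$ are positive and finite. Define
\[
H_k=\frac1{A_k}\sum_{j\leq k}a_jg_j,\qquad D_k(x)=\Big(\sup_{l\geq k}H_l\Big)^{2/p}.
\]
If $B=B(z,2^{-k})$ and $x\in3B$, then
\[
\sum_{j\leq k}2^{j\sigma}\ind_{B(x,2^{-j})}(y)\approx(2^{-k}+|y-x|)^{-\sigma}\approx(2^{-k}+|y-z|)^{-\sigma}.
\]
So the $\mu_B$-average of $g$ is at most $CH_k$. Since $g\geq|f(x)-c_B|^{p/2}$ on a set which carries half of the mass of $\mu_B$, we get (a).

For (b), equip $\Z$ with the measure which gives mass $a_j$ to $j$, and consider the maximal operator $(g_j)_j\mapsto(\sup_{l\geq k}H_l)_k$ on nonnegative sequences. It is a contraction in the supremum norm. If $\sup_{l\geq k}H_l>t$, then $k$ lies in a half-line $(-\infty,l]$ of measure $A_l\leq t^{-1}\sum_ja_jg_j$. Half-lines are nested, so the operator is of weak type $(1,1)$ with constant $1$. By the Marcinkiewicz theorem and Jensen's inequality,
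\[
\sum_ka_kD_k(x)^p\leq C\sum_ja_jg_j^2\leq C\sum_j2^{j\sigma}\int_{B(x,2^{-j})}|f(x)-f(y)|^p\,d\mu(y)\leq C\,\Gamma f(x).
\]
The last assertions follow, because $a_k(x)\to\infty$ for $x\in\Omega$ and $\Gamma f$ is integrable.
\end{proof}

Next we construct cut-off functions which vary only where $\mu$ has at most linear growth.

\begin{lem}\label{cutoff}
For every ball $B$ there is a function $\phi_B$ on $\R^d$, Lipschitz with constant $2/r_B$, such that $\ind_B\leq\phi_B\leq\ind_{2B}$ and
\begin{equation}\label{eq:cutoff}
\frac{V(x,h)}h\leq24\,\frac{\mu(4B)}{r_B}\qquad\text{whenever }\phi_B(x)\neq\phi_B(y)\text{ and }|x-y|\leq h\leq r_B .
\end{equation}
\end{lem}

\begin{proof}
Let $B=B(z,r)$, and let $\nu$ be the image of $\mu|_{4B}$ under the map $x\mapsto|x-z|$. Let $E$ be the set of all $t\in(r,2r)$ such that
\[
\frac{\nu((t-h,t+h))}{2h}\leq\frac{6\mu(4B)}r\qquad\text{for every }h>0 .
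\]
The Hardy--Littlewood maximal operator on the line is of weak type $(1,1)$ with constant at most $3$, so $|E|\geq r/2$. Put $\phi_B(x)=|E\cap(|x-z|,\infty)|/|E|$. Only \eqref{eq:cutoff} needs an argument. If $\phi_B(x)\neq\phi_B(y)$, then some $t\in E$ lies between $|x-z|$ and $|y-z|$. For $|x-y|\leq h\leq r$ we then have
\[
B(x,h)\subset\{x':t-2h<|x'-z|<t+2h\}\subset4B,
\]
and therefore $V(x,h)\leq\nu((t-2h,t+2h))\leq24h\mu(4B)/r$.
\end{proof}

The last lemma glues together the medians over balls of many different sizes.

\begin{lem}\label{glue}
There is a sequence $\varepsilon_m\to0$, depending on $f$ and $X$, with the following property. Let $m\geq0$, and let $\mathcal B$ be a finite family of balls with centres in $X$ and radii $r_B=2^{-k_B}$, where $k_B\geq m$ are integers. Suppose that $t_B>0$ and $\sum_{B\in\mathcal B}t_B\ind_B\geq1$ on $X$. Then there is a compactly supported Lipschitz function $F$ on $\R^d$ such that
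\[
\|f-F\|^p\leq\varepsilon_m+CJ,\qquad J=\iint\frac{R(x,y)^p}{|x-y|^\sigma}\,d\mu(y)\,d\mu(x),
\]
where
\[
R(x,y)=\sum_{B\in\mathcal B:\ r_B>|x-y|}t_B\,|\phi_B(x)-\phi_B(y)|\,D_{k_B}(x).
\]
\end{lem}

\begin{proof}
For $\psi\in[0,\infty)^n$ put $\chi_l(\psi)=\min\{\psi_l,(1-\psi_1-\dots-\psi_{l-1})_+\}$. Then $\sum_l\chi_l(\psi)=\min\{1,\sum_l\psi_l\}$. We claim that for all $\psi,\psi'\in[0,\infty)^n$ and $v\in\R^n$,
\begin{equation}\label{eq:chi}
\Big|\sum_l(\chi_l(\psi)-\chi_l(\psi'))v_l\Big|\leq2\sum_l|\psi_l-\psi_l'|\max_{j\geq l}|v_j| .
\end{equation}
It suffices to consider increasing a single coordinate $\psi_l$ by $\delta>0$. Then $\chi_j$ does not change for $j<l$, $\chi_l$ increases by at most $\delta$, and $\chi_j$ does not increase for $j>l$. The sum of all $\chi_j$ does not decrease, so the total decrease is also at most $\delta$. This proves \eqref{eq:chi}.

Enumerate $\mathcal B$ as $B_1,\dots,B_n$ so that the numbers $k_l=k_{B_l}$ are nondecreasing. Let $c_l=c_{B_l}$, $\psi_l(x)=t_{B_l}\phi_{B_l}(x)$ and $\chi_l(x)=\chi_l(\psi(x))$. The function $F=\sum_lc_l\chi_l$ is Lipschitz and compactly supported. Since $\sum_l\chi_l=1$ on $X$ and $f=0$ outside $X$, we have
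\[
u:=f-F=\sum_l\chi_l\,(f-c_l)\qquad\text{on }\Omega .
\]
Each $\chi_l$ vanishes outside $2B_l$, so Lemma~\ref{median}(a) gives $|u|\leq CD_m\ind_{X'}$.

Let $x,y\in\Omega$ and $2^{-i-1}\leq|x-y|<2^{-i}$. Note that $k_l\leq i$ if and only if $r_{B_l}>|x-y|$. Write $u=u_1+u_2$, where $u_1$ is the sum of the terms with $k_l\leq i$. As above, $|u_2|\leq CD_{\max\{i,m\}}$. If $i<m$, then $u_1=0$. Otherwise
\[
u_1(x)-u_1(y)=\sum_{k_l\leq i}(\chi_l(x)-\chi_l(y))(f(x)-c_l)+(f(x)-f(y))\sum_{k_l\leq i}\chi_l(y).
\]
Put $v_l=f(x)-c_l$ if $k_l\leq i$ and $x\in3B_l$, and $v_l=0$ otherwise. If $k_l\leq i$ and $x\notin3B_l$, then $\chi_l(x)=\chi_l(y)=0$. Hence the first sum equals $\sum_l(\chi_l(x)-\chi_l(y))v_l$. For $j\geq l$ we have $|v_j|\leq CD_{k_j}(x)\leq CD_{k_l}(x)$, and $v_j=0$ if $k_l>i$. By \eqref{eq:chi}, the first sum is at most $CR(x,y)$ in absolute value. Altogether,
\[
|u(x)-u(y)|\leq CR(x,y)+\ind_{\{i\geq m\}}|f(x)-f(y)|+CD_{\max\{i,m\}}(x)+CD_{\max\{i,m\}}(y).
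\]
The integral of $|x-y|^{-\sigma}d\mu(y)$ over $\{2^{-i-1}\leq|x-y|<2^{-i}\}$ is at most $Ca_i(x)$. Using symmetry for the last term, we obtain the assertion with
\begin{align*}
\varepsilon_m=C\int_{X'}D_m^p\,d\mu&+C\iint_{|x-y|<2^{-m}}\frac{|f(x)-f(y)|^p}{|x-y|^\sigma}\,d\mu(y)\,d\mu(x)\\
&+C\int\sum_{i\in\Z}a_iD_{\max\{i,m\}}^p\,d\mu .
\end{align*}
All three terms tend to $0$ by dominated convergence and Lemma~\ref{median}. In the last one we use $D_{\max\{i,m\}}\leq D_i$.
\end{proof}

\section{Proof of Theorem~\ref{main}, cases I and II}\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{main}, case I]
By Lemma~\ref{elem} it is enough to approximate, by compactly supported Lipschitz functions, a bounded function $f$ which vanishes outside a compact set $X\subset\overline\Omega$. Let $m\geq1$ and $r=2^{-m}$. We apply Lemma~\ref{glue} with $t_B=1$ to the balls of radius $r$ whose centres form a maximal $r$-separated subset of $X$. The balls $3B$ have bounded overlap.

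Suppose that $2^{-i-1}\leq|x-y|<2^{-i}$ and $R(x,y)\neq0$. Then $i\geq m$ and $\phi_B(x)\neq\phi_B(y)$ for some $B\in\mathcal B$. Every such ball satisfies $x\in3B$ and $4B\subset B(x,8r)$. Thus $x\in X'$, and Lemma~\ref{cutoff} gives
\[
R(x,y)\leq C2^{m-i}D_m(x),\qquad V(x,2^{-i})\leq C\min\{2^{m-i}V(x,8r),\,2^{-id}\}.
\]
Consequently,
\[
\int\frac{R(x,y)^p}{|x-y|^\sigma}\,d\mu(y)\leq C\ind_{X'}(x)D_m(x)^p\sum_{i\geq m}\min\big\{2^{(m-i)(p+1-\sigma)}a_{m-3}(x),\ 2^{mp-i(1-s)p}\big\}.
\]
Our assumption says that $p+1-\sigma\geq0$. We use the first entry of the minimum for $i\leq m/(1-s)$, and the second one for larger $i$. The sum is then at most $Cm\,a_{m-3}(x)+C$, whence
\[
J\leq Cm\,b_{m-3}+C\int_{X'}D_m^p\,d\mu .
\]
The last integral tends to $0$. Since $\sum_kb_k<\infty$, we have $\liminf_{m\to\infty}m\,b_{m-3}=0$. Thus $\|f-F\|\to0$ along a subsequence of the indices $m$.
\end{proof}

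\begin{proof}[Proof of Theorem~\ref{main}, case II]
Again we may assume that $f$ is bounded and has bounded support. The boundary points at which \eqref{eq:dini} fails form a set of capacity zero. By Lemma~\ref{elem}(c) we may therefore assume that $f$ vanishes on $\Omega\cap O$ for an open set $O$ containing these points. Condition \eqref{eq:dini} clearly holds at the points of $\Omega$. Hence $f$ vanishes outside a compact set $X\subset\overline\Omega$ such that \eqref{eq:dini} holds at every $z\in X$.

\emph{Step 1. Choice of the balls.} Let $N=2^9$, $r_j=N^{-j}$ and $\theta_j(z)=V(z,4r_j)/r_j^d$. For $z\in X$ we have $0<\theta_j(z)\leq C$, and $\sum_{j\geq0}\theta_j(z)^\tau=\infty$ by \eqref{eq:dini}. Call $j\geq1$ \emph{good} for $z$ if $\theta_j(z)\leq2\theta_{j-1}(z)$. The sequence $\theta_j(z)$ is bounded, so for each $j\geq 1$ there is a first good index $j'\geq j$, and $\theta_{j-1}(z)\leq2^{j-j'}\theta_{j'-1}(z)$. Summing geometric series, we see that
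\begin{equation}\label{eq:good}
\sum_{j\text{ good for }z}\theta_{j-1}(z)^\tau=\infty,\qquad z\in X .
\end{equation}

Fix $m\geq1$. For each $j\geq m$ partition $\R^d$ into congruent cubes of diameter $r_j/2$. In each cube consider the points of $X$ for which $j$ is good. If there are any, select one of them, $z$, such that $\theta_{j-1}(z)$ is at least half of the supremum of $\theta_{j-1}$ over these points. We call $B=B(z,r_j)$ a ball of generation $j$, and we put
\[
t_B=\theta_{j-1}(z)^\tau,\qquad L_B=\frac{V(z,4r_{j-1})}{r_{j-1}}=\theta_{j-1}(z)\,r_{j-1}^{d-1}.
\]
Within one generation the balls $3B$ have bounded overlap. By \eqref{eq:good}, $\sum_Bt_B\ind_B=\infty$ on $X$. The balls are open and $X$ is compact, so some finite subfamily $\mathcal B$ satisfies the assumptions of Lemma~\ref{glue}. It remains to show that $J\to0$ as $m\to\infty$.

\emph{Step 2. A pointwise estimate.} Let $x,y\in\Omega$ with $2^{-i-1}\leq|x-y|<2^{-i}$, and put $\ell=2^iV(x,2^{-i})>0$. Call $B\in\mathcal B$ \emph{active} if $r_B>|x-y|$ and $\phi_B(x)\neq\phi_B(y)$. Let $B=B(z,r_j)$ be active, so that $x\in3B$. Since $j$ is good for $z$ and $d\geq2$, we have $\mu(4B)/r_j=\theta_j(z)r_j^{d-1}\leq2L_B/N$. By \eqref{eq:cutoff},
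\begin{equation}\label{eq:active}
\frac{V(x,h)}h\leq\frac{48}N\,L_B\qquad\text{for }|x-y|\leq h\leq r_j .
\end{equation}
The choice $h=2^{-i}$ gives $L_B\geq\ell$.

Let $B'=B(z',r_{j'})$ be another active ball, with $j'\geq j+2$. Then $B(z',4r_{j'-1})\subset B(x,h)$ for $h=5r_{j'-1}$, and this $h$ is admissible in \eqref{eq:active}. Hence
\[
L_{B'}\leq\frac{5V(x,h)}h\leq\frac{240}{N}L_B\leq\frac12L_B .
\]
It follows that the active balls with $L_B$ in a given interval $[t,2t)$ belong to at most two generations. Their number is therefore at most $C$, and
\begin{equation}\label{eq:lacunary}
\sum_{B\text{ active}}L_B^{-\beta/(2p)}\leq C\ell^{-\beta/(2p)} .
\end{equation}

Next, for $B=B(z,r_j)$ and $x\in3B$ we have $B(z,4r_{j-1})\subset B(x,2^{12}r_j)$. So by \eqref{eq:beta},
\[
\Big(\frac{t_B}{r_B}\Big)^p=\theta_{j-1}(z)^{1-\beta}r_j^{-p}\leq CL_B^{-\beta}\,\theta_{j-1}(z)\,r_j^{-sp}\leq CL_B^{-\beta}a_{k_B-12}(x).
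\]
Put $e_B=\ind_{3B}\,a_{k_B-12}\,D_{k_B-12}^p$. The Lipschitz bound for $\phi_B$ now gives
\[
R(x,y)\leq C2^{-i}\sum_{B\text{ active}}L_B^{-\beta/(2p)}\big(L_B^{-\beta/2}e_B(x)\big)^{1/p}.
\]
We estimate the second factor by its maximum and use \eqref{eq:lacunary} to get
\begin{equation}\label{eq:R}
R(x,y)^p\leq C2^{-ip}\ell^{-\beta/2}\sum_{B\in\mathcal B:\ L_B\geq\ell}L_B^{-\beta/2}e_B(x).
\end{equation}

\emph{Step 3. Integration.} The right-hand side of \eqref{eq:R} depends on $y$ only through $i$. The set $\{y:2^{-i-1}\leq|x-y|<2^{-i}\}$ has $\mu$-measure at most $2^{-i}\ell$. Let $\lambda_i=2^{-i(d-1)}$. Then $\ell\leq C\lambda_i$, and $2^{i(\sigma-p-1)}=\lambda_i^{\beta-1}$ by \eqref{eq:beta}. Hence the integral of $R(x,y)^p|x-y|^{-\sigma}d\mu(y)$ over this set is at most
\[
C\lambda_i^{\beta-1}\ell^{1-\beta/2}\sum_{L_B\geq\ell}L_B^{-\beta/2}e_B(x)
\leq C\sum_{B\in\mathcal B}\min\Big\{\Big(\frac{\lambda_i}{L_B}\Big)^{\beta/2},\Big(\frac{L_B}{\lambda_i}\Big)^{1-\beta}\Big\}\,e_B(x).
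\]
Since $0<\beta<1$, the sum of these minima over $i\in\Z$ is at most $C$. Therefore
\[
J\leq C\sum_{B\in\mathcal B}\int e_B\,d\mu\leq C\sum_{k\geq m-12}b_k\longrightarrow0\qquad\text{as }m\to\infty .\qedhere
\]
\end{proof}

\begin{example}[Positive upper density]\label{ex:dens}
Suppose that $V(z,\rho)\geq\varepsilon\rho^d$ for some $\varepsilon>0$ and arbitrarily small $\rho$. Then $V(z,r)\geq2^{-d}\varepsilon r^d$ on the intervals $[\rho,2\rho]$, and \eqref{eq:dini} holds. So, for all $s$ and $p$, density can fail only if $\Omega$ has Lebesgue density zero on a subset of $\partial\Omega$ of positive capacity. This covers \eqref{eq:md}, and in particular plump sets. It also covers bounded sets with $W_0^{s,p}(\Omega)=W^{s,p}(\Omega)$, for which the functions $1-\varphi$, $\varphi\in C_c^\infty(\Omega)$, show that $\capa(\partial\Omega)=0$.
\end{example}

\begin{example}[Logarithmic density]
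Let $d=3$ and $p=2$, so that $\tau=s/2$. By case (II), the bound $|\Omega\cap B(z,r)|\geq cr^3(\log(e/r))^{-a}$ for $z\in\partial\Omega$ and $r\leq 1$ implies density if $a\leq2/s$. By Theorem~\ref{sharp}, it does not if $a>2/s$.
\end{example}

\section{Proof of Theorem~\ref{main}, case III, and of Theorem~\ref{sharp}}\label{sec:neg}

In this section $(1-s)p<d-1$. Both results come from one construction, which resembles an electrical circuit made of parallel and series connections. Fix an integer $n\geq2$ so large that
\[
q_+:=3^{sp-d}n^{sp}\geq4,\qquad q_-:=3^{sp-d}n^{sp-p-d+1}\leq1,
\]
and let $\lambda=1/(3n)$, $\rho_k=\lambda^k$ and $\e=(1,\dots,1)$. The \emph{poles} of a cube $Q=x+[0,\rho]^d$ are the points $Q^-=x$ and $Q^+=x+\rho\e$. Let
\[
I=[0,1]^d,\qquad I_v=\lambda(3v+\e)+[0,\lambda]^d,\quad v\in\{0,\dots,n-1\}^d .
\]
We define two patterns in $I$. Each consists of some of the cubes $I_v$, called \emph{children}, and some polygonal lines, called \emph{wires}.

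In the \emph{series pattern} the children are the $n$ cubes $I_{j\e}$. The wires are the closures of the $n+1$ segments of the diagonal $[0,\e]$ which lie outside the children.

In the \emph{parallel pattern} the children are all $n^d$ cubes $I_v$. For each $v$ we put $y=I_v^--\frac\lambda2e_2$ and take the wire with consecutive vertices $0$, $y-y_1e_1$, $y$, $I_v^-$, where $e_1,e_2$ are the first two coordinate vectors. We also take the images of these wires under $x\mapsto\e-x$, which join $\e$ to the poles $I_v^+$. On a wire issuing from $0$ we have $x_1\leq1-2\lambda$, and either $x_1=0$ or $x_2/\lambda\in3\Z+[\frac12,1]$. On a wire issuing from $\e$ we have $x_1\geq2\lambda$, and either $x_1=1$ or $x_2/\lambda\in3\Z+[2,\frac52]$. So wires of the two kinds are disjoint.

In both patterns a wire meets the children only at its endpoints.

Suppose that one pattern is chosen for each $k\geq0$. Let $\mathcal Q_0=\{I\}$. In each $Q\in\mathcal Q_k$ we draw a scaled copy of the $k$-th pattern. The wires so obtained are of \emph{generation} $k$, and the children form $\mathcal Q_{k+1}$. The cubes of $\mathcal Q_k$ have side $\rho_k$ and mutual distances at least $2\rho_k$. We denote their number by $N_k$.

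We now assign \emph{values} to poles and wires. The poles $I^-$ and $I^+$ get the values $0$ and $U_0=1$. Suppose that the poles $Q^-$ and $Q^+$ of $Q\in\mathcal Q_k$ have values $t$ and $t+U_k$. In the parallel pattern each wire gets the value of the pole of $Q$ from which it issues. In the series pattern the consecutive wires get the values $t+jU_k/n$, $j=0,\dots,n$. A pole of a child gets the value of the wire which ends there. Thus $(N_{k+1},U_{k+1})$ equals $(n^dN_k,U_k)$ after a parallel step, and $(nN_k,U_k/n)$ after a series step. The quantity
\[
M_k=N_kU_k^p\rho_k^{d-sp}
\]
is multiplied by $q_+$ in a parallel step and by $q_-$ in a series step.

\begin{lem}\label{sep}
There is $\kappa=\kappa(n,d)>0$ with the following property. If two wires have different values, and the smallest cube of the construction containing both belongs to $\mathcal Q_l$, then their distance is at least $\kappa\rho_l$.
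\end{lem}

\begin{proof}
By scaling we may assume that $l=0$. If the wires lie in distinct children, their distance is at least $2\lambda$. If both are of generation $0$, they are disjoint, and there are finitely many such pairs. In the remaining case one wire $\gamma$ is of generation $0$, and the other one, $\gamma'$, lies in a child $Q$. If $\gamma\cap Q=\emptyset$, we use $\dist(\gamma,Q)>0$. Otherwise $\gamma\cap Q$ is a single pole $z$ of $Q$, whose value is that of $\gamma$.

In both patterns, all children and all wires not containing $0$ lie in $\{x_1\geq\lambda\}$, and a symmetric statement holds for $\e$. Applied to $Q$, this shows that $\gamma'\subset Q\setminus B(z,\lambda^2)$. This compact set is disjoint from $\gamma$, and again there are finitely many configurations.
\end{proof}

Assume that we are also given a nonincreasing sequence $\theta_k>0$ such that
\begin{equation}\label{eq:theta}
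\theta_{k+1}\approx\theta_k,\qquad\sum_k\theta_k^\tau<\infty,\qquad M_k\approx\theta_k^{\tau-2}.
\end{equation}
Here and in the rest of the section, constants may depend on $n$ and on this sequence, but not on $k$. Multiplying the sequence by a constant, we arrange that $\theta_0^{1/(d-1)}\leq\min\{\kappa,\lambda^2\}/4$. Put $\delta_k=\theta_k^{1/(d-1)}\rho_k$. The \emph{tube} $T_\gamma$ around a wire $\gamma$ of generation $k$ is its open $\delta_k$-neighbourhood. We have $|T_\gamma|\approx\theta_k\rho_k^d$.

Tubes of one generation have bounded overlap. Tubes of generations $k$ and $j\geq k+2$ are disjoint. Indeed, wires of generation $k$ avoid the interiors of the cubes of $\mathcal Q_{k+1}$, so they are at distance at least $\rho_{k+2}$ from the cubes of $\mathcal Q_{k+2}$. Hence the family of all tubes has bounded overlap.

Let $\Omega$ be the union of all tubes, and let $f$ be equal on $T_\gamma$ to the value of $\gamma$. By Lemma~\ref{sep}, $f$ is well defined.

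\begin{lem}\label{finite}
We have $f\in W^{s,p}(\Omega)$.
\end{lem}

\begin{proof}
For $Q\in\mathcal Q_l$ let $\Omega_Q$ be the union of the tubes around all wires contained in $Q$. Then
\[
|\Omega_Q|\leq C\sum_{j\geq l}n^{d(j-l)}\theta_j\rho_j^d\leq C\theta_l\rho_l^d .
\]
Let $x\in T_\gamma$ and $y\in T_{\gamma'}$ with $f(x)\neq f(y)$, and let $Q\in\mathcal Q_l$ be the smallest cube containing $\gamma$ and $\gamma'$. Then $x,y\in\Omega_Q$ and $|f(x)-f(y)|\leq U_l$. Moreover, $|x-y|\geq\kappa\rho_l/2$ by Lemma~\ref{sep}. Hence
\[
[f]^p\leq C\sum_lN_lU_l^p\rho_l^{-\sigma}(\theta_l\rho_l^d)^2=C\sum_lM_l\theta_l^2\leq C\sum_l\theta_l^\tau<\infty .
\]
Since $f$ and $\Omega$ are bounded, the lemma follows.
\end{proof}

For $Q\in\mathcal Q_k$ we call $B_Q^\pm=B(Q^\pm,\delta_k)$ its \emph{pole balls}. Divide each wire $\gamma$ of generation $k$ into arcs of equal length between $\delta_k/2$ and $\delta_k$. Take the balls of radius $\delta_k$ centred at the inner division points, together with the pole balls at the two ends, which have radius $\delta_k$ or $\delta_{k+1}\approx\delta_k$. We call these the \emph{chain balls} of $\gamma$. There are at most $C\rho_k/\delta_k$ of them and they lie in $T_\gamma$. They have bounded overlap, as $\gamma$ consists of at most three segments.

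\begin{lem}\label{functional}
Let $G$ be an open set such that $|G\cap B|\geq|B|/2$ for every chain ball $B$. For $g\in W^{s,p}(G)$ let $g_B$ be the average of $g$ over $G\cap B$, and let
\[
P_k(g)=\frac1{N_kU_k}\sum_{Q\in\mathcal Q_k}\big(g_{B_Q^+}-g_{B_Q^-}\big).
\]
Then $P(g)=\lim_kP_k(g)$ exists and defines a bounded linear functional on $W^{s,p}(G)$.
\end{lem}

\begin{proof}
In this proof $\Gamma g$ is taken with respect to $G$. For consecutive chain balls $B$, $B'$ of a wire $\gamma$ of generation $k$, Jensen's inequality gives
\[
|g_B-g_{B'}|^p\leq C\delta_k^{sp-d}\int_{G\cap B}\Gamma g\,dx .
\]
Let $\Delta_\gamma$ be the absolute value of the difference of the averages over the two pole balls at the ends of $\gamma$. By H\"older's inequality along the chain,
\begin{equation}\label{eq:wire}
\Delta_\gamma^p\leq C\Big(\frac{\rho_k}{\delta_k}\Big)^{p-1}\delta_k^{sp-d}\int_{G\cap T_\gamma}\Gamma g\,dx=C\theta_k^{-1-\beta}\rho_k^{sp-d}\int_{G\cap T_\gamma}\Gamma g\,dx .
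\end{equation}
Let $E_k$ be the sum of the last integrals over all wires of generation $k$. As the tubes have bounded overlap, $\sum_kE_k\leq C[g]_{W^{s,p}(G)}^p$.

Write $\Delta_Q=g_{B_Q^+}-g_{B_Q^-}$. Then
\[
P_k(g)-P_{k+1}(g)=\frac1{N_kU_k}\sum_{Q\in\mathcal Q_k}\Big(\Delta_Q-\alpha_k\sum_{Q'\text{ child of }Q}\Delta_{Q'}\Big),
\]
where $\alpha_k=n^{-d}$ in a parallel step and $\alpha_k=1$ in a series step. In the first case the bracket is the average of $\Delta_Q-\Delta_{Q'}$ over the children. In the second case it is the sum of the increments along the $n+1$ wires. In both cases its absolute value is at most the sum of $\Delta_\gamma$ over the wires of generation $k$ in $Q$.

There are at most $CN_k$ wires of generation $k$. So H\"older's inequality, \eqref{eq:wire} and \eqref{eq:theta} give
\[
|P_k(g)-P_{k+1}(g)|^p\leq CM_k^{-1}\theta_k^{-1-\beta}E_k\leq C\theta_k^{1-\beta-\tau}E_k=C\theta_k^{(p-1)\tau}E_k .
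\]
Therefore
\[
\sum_k|P_k(g)-P_{k+1}(g)|\leq C\Big(\sum_k\theta_k^\tau\Big)^{1-1/p}\Big(\sum_kE_k\Big)^{1/p}\leq C[g]_{W^{s,p}(G)} .
\]
It remains to note that $|P_0(g)|\leq C\|g\|_{L^p(G)}$.
\end{proof}

On a pole ball $f$ equals the value of the pole. Hence
\begin{equation}\label{eq:Pf}
P_k(f)=1\qquad\text{for all }k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, case III]
We use the parallel pattern at every step, so $U_k=1$ and $M_k=q_+^k$. Then \eqref{eq:theta} holds for $\theta_k=c\,q_+^{-k/(2-\tau)}$. We will change $\Omega$ on a very small set so that it becomes a Jordan domain.

The set $K=\bigcap_k\bigcup_{Q\in\mathcal Q_k}Q$ equals $K_1^d$ for a compact null set $K_1\subset[0,1]$. The tubes of generation $k$ lie within distance $2\sqrt d\,\rho_k$ of $K$. Hence a compact set disjoint from $K$ meets only finitely many tubes. By Lemma~\ref{sep}, the closures of $\Omega^0=\{f=0\}$ and $\Omega^1=\{f=1\}$ can then meet only in $K$. The formula
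\[
f(x)=\frac{\dist(x,\Omega^0)}{\dist(x,\Omega^0)+\dist(x,\Omega^1)}
\]
thus extends $f$ to a bounded, locally Lipschitz function on $\R^d\setminus K$. Consequently
\begin{equation}\label{eq:Phi}
\Phi(x)=\int_{\R^d}\frac{|f(x)-f(y)|^p}{|x-y|^\sigma}\,dy
\end{equation}
is bounded on compact subsets of $\R^d\setminus K$.

Take a sequence $t_j\notin K_1$, $j\geq1$, which is dense in $\R$. Choose open intervals $J_j\ni t_j$ whose closures miss $K_1$, and let
\[
Z_j=\{x\in[-1,2]^d:x_i\in J_j\text{ for some }i\}.
\]
The closure of $Z_j$ is disjoint from $K$. So $\Phi$ is bounded on $Z_j$, and $Z_j$ meets only finitely many chain balls. After shrinking $J_j$ we have
\[
\int_{Z_j}\Phi\,dx\leq2^{-j},\qquad|Z_j\cap B|\leq2^{-j-1}|B|\quad\text{for every chain ball }B .
\]
The set $A=[-1,2]\setminus\bigcup_jJ_j$ is compact and totally disconnected, and $A^d=[-1,2]^d\setminus\bigcup_jZ_j$.

We apply \eqref{eq:tame} to $A\times A$ in the last two coordinates. This gives a homeomorphism $\Psi$ of $\R^d$ and $L>0$ such that $\Psi(A^d)\subset\{(x',0):x'\in\R^{d-1},\ |x'|<L\}$. Put
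\[
v(x')=\dist\big(\Psi^{-1}(x',0),\R^d\setminus\Omega\big),\qquad G=\Psi^{-1}\big(\{|x'|<L,\ -1<x_d<v(x')\}\big).
\]
The homeomorphism $(x',x_d)\mapsto(x',(1+x_d)/(1+v(x')))$ carries $\Psi(G)$ onto a bounded convex cylinder, so $G$ is a Jordan domain. By the definition of $v$,
\[
G\cap A^d=\Omega\cap A^d .
\]

As $\Omega\subset[-1,2]^d$, it follows that $|G\cap B|\geq|B|/2$ for every chain ball $B$. It also follows that $G\setminus\Omega$ is covered by $\bigcup_jZ_j$ and the bounded set $G\setminus[-1,2]^d$. Hence, by Lemma~\ref{finite},
\[
[f]_{W^{s,p}(G)}^p\leq[f]_{W^{s,p}(\Omega)}^p+2\int_{G\setminus\Omega}\Phi\,dx<\infty .
\]
Let $P$ be the functional of Lemma~\ref{functional}. By \eqref{eq:Pf}, $P(f)=1$. If $g\in C(\overline G)\cap W^{s,p}(G)$, then $P_k(g)\to0$ by uniform continuity, since $U_k=1$. So $f$ is not in the closure of $C(\overline G)\cap W^{s,p}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
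Case (II) of Theorem~\ref{main} shows that (b) implies (a). Suppose that (b) fails. Put $\omega(r)=\omega(1)$ for $r>1$, and let
\[
\omega_k=\omega(2\sqrt d\,\rho_{k-1}),\qquad\theta_k=c\max_{0\leq j\leq k}2^{j-k}\omega_j,\qquad k\geq0,
\]
with a small $c>0$. Then $\sum_k\omega_k^\tau<\infty$, and hence $\sum_k\theta_k^\tau<\infty$. Moreover $\theta_k/2\leq\theta_{k+1}\leq\theta_k$ and $\theta_k\geq c\omega_k$.

We choose the patterns inductively. Let $Y_k=M_k\theta_k^{2-\tau}$. If $Y_k\leq Y_0$, we take the parallel pattern, and then $1\leq Y_{k+1}/Y_k\leq q_+$. If $Y_k>Y_0$, we take the series pattern, and then $q_-/4\leq Y_{k+1}/Y_k\leq1$. By induction $q_-/4\leq Y_k/Y_0\leq q_+$ for all $k$, so \eqref{eq:theta} holds.

Apply Lemma~\ref{functional} with $G=\Omega$. Since $U_k\geq n^{-k}$, every $g\in C_c^\infty(\R^d)$ satisfies
\[
|P_k(g)|\leq C\|\nabla g\|_\infty\,\rho_k/U_k\leq C\|\nabla g\|_\infty3^{-k}.
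\]
Thus $P$ vanishes on $W_*^{s,p}(\Omega)$. By Lemma~\ref{finite} and \eqref{eq:Pf}, $f\in W^{s,p}(\Omega)\setminus W_*^{s,p}(\Omega)$.

It remains to check \eqref{eq:omega}. By continuity we may assume that $x\in T_\gamma$ for a wire $\gamma$, say of generation $j$. Let $k$ be the least integer with $2\sqrt d\,\rho_k\leq r$. Then $r\approx\rho_k$ and $\omega(r)\leq\omega_k\leq C\theta_k$.

If $j\geq k$, then $\gamma$ lies in some $Q\in\mathcal Q_k$. The ball $B(x,r)$ contains the tubes around the wires of generation $k$ in $Q$, so $|\Omega\cap B(x,r)|\geq c\theta_kr^d$.

If $j<k$, then $x$ lies in the $\delta_j$-neighbourhood of one segment of $\gamma$. This is a convex subset of $\Omega$, of diameter less than $2\sqrt d\,\rho_j$ and volume at least $c\theta_j\rho_j^d$. Contract it towards $x$ by the factor $r/(2\sqrt d\,\rho_j)\leq1$. We obtain a subset of $\Omega\cap B(x,r)$ of volume at least $c\theta_jr^d\geq c\theta_kr^d$. So \eqref{eq:omega} holds, and (a) fails.
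\end{proof}

\section{The space $W_0^{s,p}(\Omega)$}\label{sec:W0}

We return to a general open set $\Omega$. We will use the fact that a function in $W^{s,p}(\Omega)$ which vanishes a.e.\ outside a compact subset of $\Omega$ belongs to $W_0^{s,p}(\Omega)$, see \cite[Section 3]{DK2}.

\begin{proof}[Proof of Theorem~\ref{W0}]
The functions $g_n$ exist by Theorem~\ref{main}. For $g\in C_c^\infty(\R^d)$ and $t>0$ the set $\{|g|>t\}$ is open, so its capacity is at most $\|g\|/t$. Hence the open sets
\[
O_m=\bigcup_{n\geq m}\{|g_{n+1}-g_n|>2^{-n}\}
\]
have capacity at most $C2^{-m}$, and $g_n$ converges uniformly outside $O_m$. The limit $\tilde f$ therefore exists quasi everywhere, and $\tilde f=f$ a.e.\ in $\Omega$. If $g_n'$ is another admissible sequence, the same estimate for the sets $\{|g_n-g_n'|>2^{-n}\}$ shows that the two limits agree quasi everywhere.

If $f\in W_0^{s,p}(\Omega)$, we may take $g_n\in C_c^\infty(\Omega)$, and so $\Tr f=0$.

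Conversely, assume that $\Tr f=0$ quasi everywhere on $\partial\Omega$. By Lemma~\ref{elem}(b) it suffices to show that $f_j=\zeta_jT_j(f)$ belongs to $W_0^{s,p}(\Omega)$ for each $j$. There are open sets $O$ of arbitrarily small capacity such that $\tilde f$ is continuous on $\overline\Omega\setminus O$ and vanishes on $\partial\Omega\setminus O$. For such $O$ take $\eta$ of small norm, with $0\leq\eta\leq1$ and $\eta=1$ a.e.\ on $\Omega\cap O$. The function $(1-\eta)f_j$ vanishes a.e.\ outside
\[
\{x\in\overline\Omega\setminus O:\ |x|\leq2j,\ |\tilde f(x)|\geq1/j\},
\]
which is a compact subset of $\Omega$. Thus $(1-\eta)f_j\in W_0^{s,p}(\Omega)$. We let $\|\eta\|\to0$ and apply Lemma~\ref{elem}(c).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{weights}]
Let $(1-s)p\geq d-1$. We may assume that $0\leq w\leq1$ and that the measure $d\mu=w\,dx$ is not zero. Let $\Omega$ now be the Borel set of all $x$ with $\liminf_{r\to0}\mu(B(x,r))/r^d>0$. By the Lebesgue differentiation theorem, $\mu$ is concentrated on $\Omega$.

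In Section~\ref{sec:lemmas} and in the proof of case (I) we used only two properties of $\mu$ and $\Omega$. The first is that $\mu$ is dominated by Lebesgue measure. The second is that for $x\in\Omega$ the numbers $a_k(x)$ are positive and tend to infinity. Both hold here, so those arguments give the density of $C_c^\infty(\R^d)$.

Now let $(1-s)p<d-1$. Take $\Omega$, $K$, the extended function $f$ and the function $\Phi$ in \eqref{eq:Phi} from the proof of case (III). Put $w=1$ on $\Omega\cup K$ and $w(x)=e^{-|x|}/(1+\Phi(x))$ elsewhere. Then $0<w\leq1$, $f\in L^p(w\,dx)$, and
\[
[f]_{W^{s,p}(\R^d,w)}^p\leq[f]_{W^{s,p}(\Omega)}^p+2\int_{\R^d\setminus(\Omega\cup K)}\Phi\,w\,dx<\infty .
\]
Convergence in $W^{s,p}(\R^d,w)$ implies convergence in $W^{s,p}(\Omega)$. The functional $P$ of Lemma~\ref{functional} with $G=\Omega$ vanishes on the restrictions of continuous functions in $W^{s,p}(\R^d,w)$, while $P(f)=1$. Hence $f$ is not a limit of such functions.
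\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
{\sc Adams, D.~R., and Hedberg, L.~I.}
\newblock {\em Function spaces and potential theory}.
\newblock Springer, Berlin, 1996.

\bibitem{Ba}
{\sc Balci, A.~Kh.}
\newblock Nonlocal and mixed models with {L}avrentiev gap.
\newblock arXiv:2312.05604 (2023).

\bibitem{BDS}
{\sc Balci, A.~Kh., Diening, L., and Surnachev, M.}
\newblock New examples on {L}avrentiev gap using fractals.
\newblock {\em Calc. Var. Partial Differential Equations 59} (2020), Paper No. 180.

\bibitem{BBC}
{\sc Bogdan, K., Burdzy, K., and Chen, Z.-Q.}
\newblock Censored stable processes.
\newblock {\em Probab. Theory Related Fields 127} (2003), 89--152.

\bibitem{CC}
{\sc Cao, S., and Chen, Z.-Q.}
\newblock Heat kernel for reflected jump diffusion on {A}hlfors regular domains.
\newblock arXiv:2602.10448 (2026).

\bibitem{DM}
{\sc David, G., and Mattila, P.}
\newblock Removable sets for {L}ipschitz harmonic functions in the plane.
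\newblock {\em Rev. Mat. Iberoamericana 16} (2000), 137--215.

\bibitem{DK1}
{\sc Dyda, B., and Kijaczko, M.}
\newblock On density of smooth functions in weighted fractional {S}obolev spaces.
\newblock {\em Nonlinear Anal. 205} (2021), 112231.

\bibitem{DK2}
{\sc Dyda, B., and Kijaczko, M.}
\newblock On density of compactly supported smooth functions in fractional {S}obolev spaces.
\newblock {\em Ann. Mat. Pura Appl. (4) 201} (2022), 1855--1867; arXiv:2104.08953.

\bibitem{Gr}
{\sc Grisvard, P.}
\newblock {\em Elliptic problems in nonsmooth domains}.
\newblock Pitman, Boston, MA, 1985.

\bibitem{HKT}
{\sc Heikkinen, T., Koskela, P., and Tuominen, H.}
\newblock Approximation and quasicontinuity of {B}esov and {T}riebel--{L}izorkin functions.
\newblock {\em Trans. Amer. Math. Soc. 369} (2017), 3547--3573.

\bibitem{HCH}
{\sc Hinz, M., Chandler-Wilde, S.~N., and Hewett, D.~P.}
\newblock Kernels of trace operators via fine continuity.
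\newblock arXiv:2507.04536 (2025).

\bibitem{JW}
{\sc Jonsson, A., and Wallin, H.}
\newblock Function spaces on subsets of $\R^n$.
\newblock {\em Math. Rep. 2}, 1 (1984).

\bibitem{Le}
{\sc Lewis, J.~L.}
\newblock Approximation of {S}obolev functions in {J}ordan domains.
\newblock {\em Ark. Mat. 25} (1987), 255--264.

\bibitem{Mc}
{\sc McLean, W.}
\newblock {\em Strongly elliptic systems and boundary integral equations}.
\newblock Cambridge University Press, Cambridge, 2000.

\bibitem{Mo}
{\sc Moise, E.~E.}
\newblock {\em Geometric topology in dimensions 2 and 3}.
\newblock Springer, New York, 1977.

\bibitem{Wa}
{\sc Warma, M.}
\newblock The fractional relative capacity and the fractional {L}aplacian with {N}eumann and {R}obin boundary conditions on open sets.
\newblock {\em Potential Anal. 42} (2015), 499--547.

\bibitem{Zk}
{\sc Zhikov, V.~V.}
\newblock Weighted {S}obolev spaces.
\newblock {\em Sb. Math. 189} (1998), 1139--1170.

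\bibitem{Zh}
{\sc Zhou, Y.}
\newblock Fractional {S}obolev extension and imbedding.
\newblock {\em Trans. Amer. Math. Soc. 367} (2015), 959--979.

\end{thebibliography}
\end{document}
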